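\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On the existential rank of fields, and the number of unknowns in Diophantine definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\rk}{\operatorname{rk}^{\exists}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
We study the existential rank of a field, the least number of existential quantifiers which suffices to define all of its Diophantine sets. We prove that every natural number is the existential rank of some field. In fact, for each $n\geq 2$, any field of characteristic $0$ has a regular extension of existential rank exactly $n$.

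We also compute the rank of some explicit Diophantine sets. In $\mathbb{C}(t)$, $\mathbb{R}(t)$ and $\Q_p(t)$, the set of sums of $n$ $e$-th powers needs exactly $n$ quantifiers once $e>2n^3$. Both proofs use derivations of the field of constants.
\end{abstract}

\section{Introduction}

Our purpose is to determine which numbers occur as existential ranks of fields. The answer is that all of them do.

There are three stages to the proof. In Section 3 we attach to each existential formula a family of generic hyperelliptic curves, and show that points can be adjoined to one such family without producing unintended points on any family. In Section 4 we use this to build a field in which every Diophantine set has a new definition with $n$ quantifiers. Last, by copying subfields of small transcendence degree during the construction, we arrange that one of these sets has no definition with $n-1$ quantifiers.

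We recall the notions involved, which are due to Daans, Dittmann and Fehm \cite{DDF} and, independently and in a slightly different form, to Pasten \cite{Pasten}. Let $K$ be a field. A set $D\subseteq K^m$ is \emph{Diophantine} if it is defined by a formula
$$\exists z_1\ldots\exists z_r\,\theta(x_1,\ldots,x_m,z_1,\ldots,z_r),$$
where $\theta$ is a quantifier-free formula in the language of rings with parameters from $K$. The least possible $r$ is the \emph{existential rank} $\rk_K(D)$. The existential rank $\rk(K)$ of the field is the supremum of $\rk_K(D)$ over all $m$ and all Diophantine $D\subseteq K^m$. When $\rk_K(D)\geq 1$, it is also the least number of auxiliary unknowns in a system of polynomial equations defining $D$ \cite{DDF}.

The following summarizes some of what was known. None of it is used in our proofs.

\begin{Fact}
(i) Algebraically closed fields have existential rank $0$. The fields $\mathbb{R}$ and $\Q_p$, and perfect $PAC$ fields which are not algebraically closed, have rank $1$ \cite{DDF}.
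\newline
(ii) The fields $\mathbb{F}_q((t))$ and imperfect $PAC$ fields have infinite rank \cite{DDF}. So does $\mathbb{C}(t)$ \cite{Pasten}.
\newline
(iii) Global fields have rank at least $2$ \cite{DDF}.
\end{Fact}

Recent preprints, building on new existential definitions of $\mathbb{Z}$ in $\Q$ and of $\mathbb{F}_q[t]$ in $\mathbb{F}_q(t)$, show that $\Q$ and $\mathbb{F}_q(t)$ have finite rank. See Fehm and Hu \cite{FH}, and Fehm \cite[Corollary 1.4]{Fehm} together with Pasten and Vidaux \cite{PV}. These arguments pass through universal computably enumerable sets and do not determine the value. To our knowledge, there has been no field whose rank was known exactly and was different from $0$, $1$ and $\infty$, and it was open whether infinitely many values occur.

We prove the following.

\begin{Theorem}\label{main}
Let $n\geq 2$, and let $k_0$ be a field of characteristic $0$. Then $k_0$ has a regular extension $K$, of the same cardinality, with $\rk(K)=n$. Moreover some subset of $K$ itself has rank $n$.

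Consequently every element of $\mathbb{N}\cup\{\infty\}$ is the existential rank of a field of characteristic $0$.
\end{Theorem}

See Theorem \ref{rankn}. The last sentence follows from it together with Fact 1.1.

Individual sets of a prescribed rank appear already in \cite{DDF}, where a field is constructed in which the sums of $m$ squares have rank $m$ for every $m$. That field has infinite rank. The difficulty in Theorem \ref{main} is to keep one set of rank $n$ while bringing \emph{all} Diophantine sets, in any number of variables, down to rank at most $n$.

Our second result gives exact ranks in familiar fields. Recall from \cite{Pop} that $k$ is \emph{large} if every irreducible $k$-variety with a smooth $k$-point has a Zariski-dense set of $k$-points. Examples are $\mathbb{C}$, $\mathbb{R}$ and $\Q_p$.

\begin{Theorem}\label{second}
Let $k$ be a large field of characteristic $0$, of infinite transcendence degree over $\Q$. Let $n\geq 2$ and $e>2n^3$. Then the set $\{x_1^e+\cdots+x_n^e : x_1,\ldots,x_n\in k(t)\}$ has existential rank exactly $n$ in $k(t)$.
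\end{Theorem}

This is proved in Section 5. That $\mathbb{C}(t)$ has Diophantine sets of arbitrarily large rank is Pasten's theorem \cite{Pasten}, deduced from work of Koll\'ar \cite{KollarDioph}, and Pasten notes that his argument applies over uncountable large fields of characteristic $0$. What Theorem \ref{second} adds is the exact value for an explicit set. The use of deformations of sections in this subject is due to Koll\'ar.

We should be clear about the scope of these results. The fields in Theorem \ref{main} are constructed for the purpose. We do not determine the rank of $\Q$ or $\mathbb{F}_q(t)$, and we do not treat positive characteristic.

Several ingredients have a history. Coding information in a field by adjoining generic points to some curves, while controlling the points on others, goes back at least to Fried and Koll\'ar \cite{FriedKollar}. See also \cite{MPSS}, and the curve-excluding fields of Johnson and Ye \cite{JY}. Our use of strong extensions and free amalgams is in the spirit of Hrushovski's constructions \cite{Hrushovski}. Lemma \ref{der} is an explicit computation with the Gauss--Manin connection, of the kind made by Manin \cite{Manin}. Lemma \ref{wronskian} uses the Wronskian method of Brownawell and Masser \cite{BM} and Voloch \cite{Voloch}.

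All fields from now on have characteristic $0$, and $\bar L$ is the algebraic closure of $L$. Letters such as $a,s,z$ may stand for finite tuples. If $\varphi$ is a formula, $\varphi(L)$ is the set it defines in $L$.

\section{Preliminaries and counting quantifiers}

In characteristic $0$ an extension $E/L$ is regular precisely when $L$ is relatively algebraically closed in $E$. If $E_1$ and $E_2$ are regular over $L$, their \emph{free compositum} over $L$ is the fraction field of the domain $E_1\otimes_L E_2$.

\begin{Fact}\label{curves}
Let $C$ be a smooth projective geometrically irreducible curve over $L$, of genus at least $2$.
\newline
(i) If $E/L$ is purely transcendental, then $C(E)=C(L)$.
\newline
(ii) Let $E$ be the free compositum of regular extensions $E_1,E_2$ of $L$. Then $E$ is regular over each $E_i$, and $C(E)=C(E_1)\cup C(E_2)$.
\end{Fact}
\noindent
{\em Explanation.} (i) holds because there is no nonconstant map from $\PP^1$ to $C$. For regularity in (ii), see \cite[Chapter 2]{FJ}.

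For the rest of (ii) we may assume that $E_i$ is the function field of a smooth projective variety $V_i$. A point of $C(E)$ is a rational map from $V_1\times V_2$ to $C$. Work over $\bar L$ and embed $C$ in its Jacobian. The map is then a morphism of the form $g_1(v_1)+g_2(v_2)$; see \cite[Sections 2 and 3]{Milne}. If both $g_i$ were nonconstant, $C$ would be stable under infinitely many translations, and so would have genus $1$. Hence the point is defined over $E\cap\bar LE_i=E_i$ for some $i$. \qed

\vspace{2mm}
The next two lemmas relate the number of quantifiers to transcendence degree. Both are special cases of results in \cite{DDF}, and we include the short proofs.

\begin{Lemma}\label{one}
For any field $K$ and any $J\geq 1$, the set of $(g_1,\ldots,g_J)\in K^J$ such that every $g_j$ is a nonzero square in $K$ is definable with one existential quantifier.
\end{Lemma}
\begin{proof}
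For a positive integer $\lambda$, the product
$$\prod_{\epsilon\in\{\pm1\}^J}\Big(w-\sum_{j=1}^J\epsilon_j\lambda^jy_j\Big)$$
is a polynomial $Q_\lambda(w,y_1^2,\ldots,y_J^2)$ over $\mathbb{Z}$. Let $g_1,\ldots,g_J\in K$ be nonzero, and choose $y_j\in\bar K$ with $y_j^2=g_j$. We claim that all $y_j$ lie in $K$ if and only if $Q_\lambda(w,g)$ has a simple root $w\in K$ for some $\lambda\leq J2^J$. The latter condition uses only one quantifier.

Suppose that all $y_j$ are in $K$. For each nonempty $I\subseteq\{1,\ldots,J\}$, the sum $\sum_{j\in I}\lambda^jy_j$ vanishes for at most $J$ values of $\lambda$. So for some $\lambda\leq J2^J$ none of these sums vanishes, and then $\sum_j\lambda^jy_j$ is a simple root.

Conversely, an automorphism of $\bar K$ over $K$ changes the signs of some of the $y_j$. If it fixes a simple root, it changes none of them.
\end{proof}

\begin{Lemma}\label{small}
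Let $\theta(x,z_1,\ldots,z_r)$, with $r\geq1$, be quantifier-free with parameters in a subfield $L$ of $K$. If $K\models\exists z\,\theta(a,z)$, then there is $z\in K^r$ such that $\theta(a,z)$ holds and $\trdeg(L(a,z)/L(a))\leq r-1$.
\end{Lemma}
\begin{proof}
Take any witness $z$. If it is algebraically dependent over $L(a)$, we are done. Otherwise $\theta(a,-)$ holds on a nonempty Zariski open subset of affine $r$-space, and hence at a point of $\Q^r$.
\end{proof}

\section{Points on generic hyperelliptic curves}

We begin with the computation which lets us control points. Let $\Omega$ be an algebraically closed field with a derivation $\partial$. Extend $\partial$ to $\Omega(\tau)$ by $\partial\tau=0$, and then uniquely to algebraic extensions of $\Omega(\tau)$. It commutes with $\delta=d/d\tau$. We say that $\partial$ \emph{moves} $\rho\in\Omega$ if $\partial\rho\neq0$.

\begin{Lemma}\label{der}
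Let $F\in\Omega[\tau]$ be monic and squarefree of degree $N$, and let $y^2=F$. Suppose that $\partial$ moves at least one, but fewer than $N/2$, of the roots of $F$. Let $g\in\Omega(\tau)$ be such that $g\,d\tau/y$ is a regular differential on the smooth projective curve with function field $\Omega(\tau,y)$. If $\partial(g/y)=\delta(v/y)$ for some $v\in\Omega(\tau)$, then $g=0$.
\end{Lemma}
\begin{proof}
Suppose $g\neq0$. Regularity means that $g$ is a polynomial with $2\deg g\leq N-3$. Multiplying the given equation by $y^3$ yields
\begin{equation}\label{eq}
F\,\partial g-\tfrac12\,g\,\partial F=F\,\delta v-\tfrac12\,v\,\delta F .
\end{equation}
The left side is a polynomial of degree at most $N+\deg g$.

Suppose $v$ has a pole of order $\mu\geq1$ at $\rho\in\Omega$. If $F(\rho)\neq0$, the right side has a pole of order $\mu+1$ there. If $F(\rho)=0$, it has a pole of order $\mu$, since $-\mu-\frac12\neq0$. Both are impossible, so $v$ is a polynomial.

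If $v\neq0$ and $\deg v\neq N/2$, the right side has degree $N+\deg v-1$, which forces $\deg v\leq\deg g+1<N/2$. Thus in all cases $\deg v\leq N/2$.

At a root $\rho$ of $F$ we have $(\partial F)(\rho)=-(\delta F)(\rho)\,\partial\rho$. So (\ref{eq}) gives $v(\rho)=-g(\rho)\,\partial\rho$. Hence $v$ vanishes at more than $N/2$ points, and $v=0$.

It follows that $\partial(g^2/F)=0$. Write $g^2/F=\kappa\prod_\rho(\tau-\rho)^{o_\rho}$ with $\kappa\in\Omega$. Then
$$0=\frac{\partial\kappa}{\kappa}-\sum_\rho\frac{o_\rho\,\partial\rho}{\tau-\rho}.$$
At each root of $F$ the exponent $o_\rho$ is odd, so nonzero. Therefore $\partial$ moves no root of $F$, a contradiction.
\end{proof}

For the rest of this section and the next, fix $k_0$ and $n\geq2$, and put $d=n-1$.

Let $\Phi$ consist of all existential formulas $\varphi(x_1,\ldots,x_m)$, $m\geq1$, of the language of rings without parameters, together with one extra symbol $*$, to which we give arity $m=1$. For $\varphi\in\Phi$ of arity $m$, put
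$$J_\varphi=2(m+d),\qquad N_\varphi=4m+4 .$$
For $1\leq j\leq J_\varphi$, define a linear form in $s=(s_1,\ldots,s_d)$ and $x=(x_1,\ldots,x_m)$ by
$$\ell_{\varphi,j}(s,x)=\sum_{i=1}^d j^{\,i-1}s_i+\sum_{i=1}^m j^{\,d+i-1}x_i .$$
By Vandermonde, any $m+d$ of these forms are a basis for the linear forms in $(s,x)$ over $\Q$. The coefficient of $s_1$ in each of them is $1$.

Take independent indeterminates over $k_0$, called $c$ and $r_{\varphi,j,\alpha}$, for $\varphi\in\Phi$, $1\leq j\leq J_\varphi$ and $1\leq\alpha\leq N_\varphi$. Let $k$ be the field they generate over $k_0$, and put
$$f_{\varphi,j}(X)=c\prod_{\alpha=1}^{N_\varphi}(X-r_{\varphi,j,\alpha}).$$
The curve $C_{\varphi,j}$ given by $Y^2=f_{\varphi,j}(X)$ has genus $2m+1\geq3$.

\begin{Definition}
Let $L\supseteq k$ be a field, and let $\varphi\in\Phi$ have arity $m$.
\newline
(i) A \emph{$\varphi$-point} of $L$ is a tuple $(s,a)\in L^d\times L^m$ such that, for every $j\leq J_\varphi$, the element $f_{\varphi,j}(\ell_{\varphi,j}(s,a))$ is a nonzero square in $L$.
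\newline
(ii) $P_\varphi(L)$ is the set of $a\in L^m$ such that $(s,a)$ is a $\varphi$-point of $L$ for some $s$.
\newline
(iii) For $a\in L^m$, we let $L[\varphi,a]$ be the field obtained from $L$ by adjoining indeterminates $s_1,\ldots,s_d$, and then a square root $y_j$ of $f_{\varphi,j}(\ell_{\varphi,j}(s,a))$ for each $j\leq J_\varphi$.
\end{Definition}

By Lemma \ref{one}, $P_\varphi(L)$ is definable in $L$ with $d+1=n$ existential quantifiers. Note also that if $L'/L$ is regular, a $\varphi$-point of $L'$ with coordinates in $L$ is a $\varphi$-point of $L$.

\begin{Lemma}\label{base}
The field $k$ has no $\varphi$-points, for any $\varphi\in\Phi$.
\end{Lemma}
\begin{proof}
Write $k=k'(c)$, where $k'$ is generated over $k_0$ by the $r_{\varphi,j,\alpha}$. Suppose $X,Y\in k$ and $Y^2=f_{\varphi,j}(X)$. Then $(X,Y/\sqrt c)$ is a point, over $k'(\sqrt c)$, of a curve of genus at least $3$ defined over $k'$. By Fact \ref{curves}(i), $Y/\sqrt c\in k'$. As $\sqrt c\notin k$, we get $Y=0$.
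\end{proof}

The point of the next proposition is that $a$ is arbitrary. In particular it may depend algebraically on the coefficients of the curves.

\begin{Proposition}\label{rigid}
Let $L\supseteq k$, let $\varphi\in\Phi$ have arity $m$, let $a\in L^m$, and put $L'=L[\varphi,a]$.
\newline
(i) $L'/L$ is regular.
\newline
(ii) Suppose that $\psi\in\Phi$, $i\leq J_\psi$, and $X,Y\in L'$ satisfy $Y^2=f_{\psi,i}(X)$ with $X\notin L$. Then $\psi=\varphi$ and $X=\ell_{\varphi,i}(s,a)$.
\end{Proposition}
\begin{proof}
Write $J$, $N$, $\ell_j$, $f_j$ for $J_\varphi$, $N_\varphi$, $\ell_{\varphi,j}$, $f_{\varphi,j}$. Let $\Omega_0=L(s_2,\ldots,s_d)$, let $\Omega$ be its algebraic closure, and put $\tau=s_1$. Then $\ell_j(s,a)=\tau+b_j$ with $b_j\in\Q(a,s_2,\ldots,s_d)$.

Put $F_j=f_j(\tau+b_j)\in\Omega[\tau]$. Its roots are the elements $r_{\varphi,j,\alpha}-b_j$. For $I\subseteq\{1,\ldots,J\}$, let $F_I$ be the monic squarefree polynomial whose roots are the roots of odd multiplicity of $\prod_{j\in I}F_j$.

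\vspace{2mm}
\noindent
{\em Claim.} For each $j\leq J$ there is a derivation $\partial_j$ of $\Omega$ with the following properties.
\newline
(a) $\partial_j$ kills the coefficients of $f_{\psi,i}$ whenever $(\psi,i)\neq(\varphi,j)$.
\newline
(b) If $j\in I$, then $\partial_j$ moves at least one, but fewer than half, of the roots of $F_I$.

\vspace{2mm}
\noindent
{\em Proof of Claim.} Let $T\subseteq\Omega$ be generated over $k_0$ by $c$, $a$, $s_2,\ldots,s_d$ and all $r_{\psi,i,\alpha}$ with $(\psi,i)\neq(\varphi,j)$. The $N$ elements $r_{\varphi,j,\alpha}$ are algebraically independent over the field generated by all of these except $a$, and $a$ has length $m$. So some set $B$ of at least $N-m$ of them is algebraically independent over $T$.

Let $\partial_j$ be a derivation of $\Omega$ over $T$ which moves exactly one element of $B$. Then (a) holds.

For $j'\neq j$, the roots of $F_{j'}$ lie in $T$. Also $b_j\in T$. So for $r\in B$, the root $r-b_j$ of $F_j$ is not a root of any other $F_{j'}$. If $j\in I$, it is therefore a root of $F_I$, and $\deg F_I\geq N-m=3m+4$.

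Now $\partial_j$ moves exactly one of these roots. Any other root of $F_I$ which it moves is of the form $r_{\varphi,j,\alpha}-b_j$ with $r_{\varphi,j,\alpha}\notin B$, and there are at most $m$ of those. Since $2(m+1)<3m+4$, we obtain (b). This proves the Claim.

\vspace{2mm}
By the Claim, $F_I$ is nonconstant for $I\neq\emptyset$. So $\mathcal{L}=\Omega(\tau,y_1,\ldots,y_J)$ has degree $2^J$ over $\Omega(\tau)$, and
$$\mathcal{L}=\bigoplus_{I}\Omega(\tau)\sqrt{F_I}$$
is its decomposition into eigenspaces for the Galois group. In particular $L'$ is linearly disjoint from $\Omega$ over $\Omega_0$. Thus $L'$ is regular over $\Omega_0$, and hence over $L$. This gives (i).

For (ii), suppose first that $X\in\Omega$. Then $X,Y\in\Omega\cap L'=\Omega_0$, and $X\in L$ by Fact \ref{curves}(i), contrary to assumption. So $X\notin\Omega$, and $(X,Y)$ defines a nonconstant map from the curve of $\mathcal{L}/\Omega$ to $C_{\psi,i}$.

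For $\nu=0,1$ put $G_\nu=X^\nu/Y$. The differentials $\omega_\nu=G_\nu\,\delta X\,d\tau$ are pullbacks of regular differentials on $C_{\psi,i}$, so they are regular and nonzero. Each of their components in the eigenspace decomposition is again regular. The component for $I=\emptyset$ is a regular differential on $\PP^1$, so it is zero.

Suppose that $I$ contains some $j$ with $(\varphi,j)\neq(\psi,i)$, and let $\partial=\partial_j$. Both $\partial$ and $\delta$ kill the coefficients of $f_{\psi,i}$. So the chain rule gives $\partial G_\nu=G_\nu'\,\partial X$ and $\delta G_\nu=G_\nu'\,\delta X$, where $G_\nu'=dG_\nu/dX$. Hence
$$\partial(G_\nu\,\delta X)=\delta(G_\nu\,\partial X).$$
Both derivations preserve each eigenspace. Taking $I$-components in this identity, and applying Lemma \ref{der} with $F=F_I$, we see that the $I$-component of $\omega_\nu$ is zero.

If $\psi\neq\varphi$, all components vanish, which is impossible. So $\psi=\varphi$, and only the component for $I=\{i\}$ survives. That is, $\omega_0,\omega_1\in\Omega(\tau)\,d\tau/y_i$. It follows that $X=\omega_1/\omega_0\in\Omega(\tau)$ and $Y\in\Omega(\tau)y_i$.

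Put $\xi=\ell_i(s,a)=\tau+b_i$. Then $\Omega(\xi,y_i)$ is the function field of $C_{\varphi,i}$, and $(X,Y)$ defines a nonconstant map from this curve to itself. By Riemann--Hurwitz the map is an automorphism. So $X=\gamma(\xi)$ for a M\"obius transformation $\gamma$ which permutes the branch points $r_{\varphi,i,\alpha}$.

These points are algebraically independent, so the cross-ratio of four of them determines which four they are. Hence $\gamma$ preserves every four-element subset. As $N\geq5$, it fixes all the branch points. Therefore $\gamma$ is the identity and $X=\xi$.
\end{proof}

\begin{Corollary}\label{new}
With the same notation, let $\psi\in\Phi$. The $\psi$-points of $L[\varphi,a]$ are the $\psi$-points of $L$ together with, when $\psi=\varphi$, the single new point $(s,a)$.
\end{Corollary}
\begin{proof}
Clearly $(s,a)$ is a $\varphi$-point. Let $(s',a')$ be a $\psi$-point of $L[\varphi,a]$, where $\psi$ has arity $m'$. If $\ell_{\psi,j}(s',a')\in L$ for at least $m'+d$ values of $j$, then $(s',a')$ has coordinates in $L$, and so is a $\psi$-point of $L$.

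Otherwise $\ell_{\psi,j}(s',a')\notin L$ for more than $m'+d$ values of $j$. By Proposition \ref{rigid}, $\psi=\varphi$ and $\ell_{\varphi,j}(s',a')=\ell_{\varphi,j}(s,a)$ for these $j$. Hence $(s',a')=(s,a)$.
\end{proof}

\begin{Lemma}\label{amalgam}
Let $E_1,E_2$ be regular extensions of a field $L\supseteq k$, with free compositum $E$, and let $\psi\in\Phi$. Then every $\psi$-point of $E$ is a $\psi$-point of $E_1$ or of $E_2$.
\end{Lemma}
\begin{proof}
Let $(s,a)$ be a $\psi$-point of $E$, where $\psi$ has arity $m$. By Fact \ref{curves}(ii), each of the $2(m+d)$ elements $\ell_{\psi,j}(s,a)$ lies in $E_1$ or in $E_2$. So some $E_i$ contains at least $m+d$ of them, and hence contains the coordinates of $(s,a)$. Finally, $E$ is regular over $E_i$.
\end{proof}

\section{Producing a field of rank $n$}

In this section we apply Corollary \ref{new} and Lemma \ref{amalgam} to prove:

\begin{Theorem}\label{rankn}
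There is a regular extension $K$ of $k$, with $|K|=|k_0|$, such that:
\newline
(i) $\varphi(K)=P_\varphi(K)$ for every formula $\varphi\in\Phi$;
\newline
(ii) every Diophantine set over $K$ has existential rank at most $n$;
\newline
(iii) the set $P_*(K)\subseteq K$ has existential rank exactly $n$.
\end{Theorem}

As $k$ is purely transcendental over $k_0$, this gives Theorem \ref{main}. All fields in this section contain $k$.

\begin{Definition}\label{strong}
(i) A field $L$ is \emph{sound} if $P_\varphi(L)\subseteq\varphi(L)$ for every formula $\varphi\in\Phi$. No condition is imposed on $P_*(L)$.
\newline
(ii) For $L\subseteq L'$ we write $L\leq L'$ if the following hold.
\begin{itemize}
\item[(a)] $L'/L$ is regular.
\item[(b)] If $\psi\in\Phi$, and $(s,a)$ is a $\psi$-point of $L'$ which is not a $\psi$-point of $L$, then $s_1,\ldots,s_d$ are algebraically independent over $L(a)$.
\item[(c)] $P_*(L')\cap L=P_*(L)$.
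\end{itemize}
\end{Definition}

By Lemma \ref{base}, $k$ is sound.

\begin{Lemma}\label{chains}
The relation $\leq$ is transitive. If $L$ is the union of a $\leq$-chain $(L_\beta)$, then $L_\beta\leq L$ for all $\beta$. If moreover each $L_\beta$ is sound, then so is $L$.
\end{Lemma}
\begin{proof}
Suppose $L\leq L'\leq L''$. Conditions (a) and (c) for $L\subseteq L''$ are immediate. For (b), let $(s,a)$ be a $\psi$-point of $L''$ but not of $L$. If it is a $\psi$-point of $L'$, we use $L\leq L'$. If not, $s$ is algebraically independent over $L'(a)$, and so over $L(a)$.

The statements about chains hold because a $\psi$-point of the union is a $\psi$-point of some $L_\beta$, and because existential formulas are preserved under extensions.
\end{proof}

The construction uses three kinds of steps.

\begin{Lemma}\label{steps}
Let $L$ be sound. In each of the following cases, $L'$ is sound and $L\leq L'$.
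\newline
(i) $L'=L[\varphi,a]$, where $\varphi\in\Phi$ is a formula and $a\in\varphi(L)$. In this case $a\in P_\varphi(L')$.
\newline
(ii) $L'=L(a)[*,a]$, where $a$ is a single element transcendental over $L$. In this case $a\in P_*(L')$.
\newline
(iii) $L'$ is the free compositum of $L$ and $E'$ over $M$, where $M\leq L$, and $E'$ is a copy over $M$ of an intermediate field $M\subseteq E\subseteq L$ with $\trdeg(E/M)\leq d$. In this case $P_\psi(L')=P_\psi(L)$ for all $\psi\in\Phi$.
\end{Lemma}
\begin{proof}
(i) The extension is regular by Proposition \ref{rigid}. By Corollary \ref{new}, the only new point is the $\varphi$-point $(s,a)$, and $s$ is algebraically independent over $L$. Soundness is kept because $a\in\varphi(L)\subseteq\varphi(L')$.

\vspace{2mm}
\noindent
(ii) By Fact \ref{curves}(i), every $\psi$-point of $L(a)$ is a $\psi$-point of $L$. So by Corollary \ref{new}, the only new point of $L'$ is the $*$-point $(s,a)$. Here $s$ is algebraically independent over $L(a)$, and $a\notin L$. The assertions follow.

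\vspace{2mm}
\noindent
(iii) Both $L$ and $E'$ are regular over $M$, so $L'$ is defined and is regular over $L$. Let $(s',a')$ be a $\psi$-point of $L'$ but not of $L$. By Lemma \ref{amalgam} it is a $\psi$-point of $E'$. So it is the copy of a $\psi$-point $(s,a)$ of $E$, which is not a $\psi$-point of $M$.

Since $M\leq L$, the $d$ coordinates of $s$ are algebraically independent over $M(a)$. But $\trdeg(E/M)\leq d$. Hence $a$ is algebraic over $M$, and so has its coordinates in $M$. Thus $a'=a\in P_\psi(L)$.

This shows that $P_\psi(L')=P_\psi(L)$, which gives soundness and (c). Also $s'$ is algebraically independent over $M$, and hence over $L$, because the compositum is free. This gives (b).
\end{proof}

We now define sound fields $k=K_0\leq K_1\leq\cdots$. Given $K_0,\ldots,K_i$, we let $K_{i+1}$ be the union of a well-ordered $\leq$-chain starting at $K_i$, with unions at limit stages, in which the following steps are carried out one after another:
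\begin{itemize}
\item one step of type (ii), whose new element we call $a_i$;
\item a step of type (i) for each formula $\varphi\in\Phi$ and each $a\in\varphi(K_i)$;
\item a step of type (iii), with $M=K_j$ and $E=K_j(b)$, for each $j\leq i$ and each finite tuple $b$ from $K_i$ with $\trdeg(K_j(b)/K_j)\leq d$.
\end{itemize}
These steps are all legitimate. Indeed, by Lemmas \ref{chains} and \ref{steps}, the field $L$ reached at any stage is sound and satisfies $K_j\leq L$ for $j\leq i$, and it also satisfies $\varphi(K_i)\subseteq\varphi(L)$.

Let $K=\bigcup_iK_i$. Then $K$ is sound, and $L\leq K$ for every field $L$ occurring in the construction. There are at most $|k_0|$ steps in all, and none of them increases cardinality, so $|K|=|k_0|$.

\begin{Lemma}
Parts (i) and (ii) of Theorem \ref{rankn} hold.
\end{Lemma}
\begin{proof}
Soundness gives $P_\varphi(K)\subseteq\varphi(K)$. Conversely, if $a\in\varphi(K)$ then $a\in\varphi(K_i)$ for some $i$, and so $a\in P_\varphi(K_{i+1})\subseteq P_\varphi(K)$.

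Any Diophantine set has the form $D=\{a:(a,b)\in\varphi(K)\}$, for some formula $\varphi\in\Phi$ and some tuple $b$ of parameters. Then $D=\{a:(a,b)\in P_\varphi(K)\}$, and this is a definition with $n$ existential quantifiers.
\end{proof}

It remains to prove the lower bound.

\begin{Lemma}
The set $P_*(K)$ is not definable in $K$ with $d=n-1$ existential quantifiers.
\end{Lemma}
\begin{proof}
Suppose that it is defined by $\exists z_1\ldots\exists z_d\,\theta(x,z)$, with $\theta$ quantifier-free. Choose $j$ such that the parameters of $\theta$ lie in $K_j$. The element $a=a_j$ belongs to $P_*(K)$ and is transcendental over $K_j$.

By Lemma \ref{small} there is $z\in K^d$ such that $\theta(a,z)$ holds and $\trdeg(K_j(a,z)/K_j(a))\leq d-1$. So $E=K_j(a,z)$ has transcendence degree at most $d$ over $K_j$. Choose $i>j$ such that $a$ and $z$ are in $K_i$. During the construction of $K_{i+1}$ there is a step $L\leq L'$ of type (iii) which adjoins a copy $K_j(a',z')$ of $E$ over $K_j$.

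As $\theta$ is quantifier-free over $K_j$, we have $\theta(a',z')$. Hence $a'\in P_*(K)$. Since $L'\leq K$, condition (c) of Definition \ref{strong} gives $a'\in P_*(L')$. By Lemma \ref{steps}(iii), $P_*(L')=P_*(L)\subseteq L$. But $a'$ is transcendental over $L$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{rankn}.

\section{Sums of powers in rational function fields}

Here we prove Theorem \ref{second}. The section is independent of Sections 3 and 4, and we reuse some letters. Fix $k$, $n$ and $e$ as in the theorem, and let $\Omega=\bar k$. The degree of $u\in\Omega(t)$ means its degree as a map $\PP^1\to\PP^1$.

Derivations of $\Omega$ are extended to $\Omega(t)$ by $\partial t=0$. For a subfield $k_0\subseteq k$ and $u\in\Omega(t)$, put
$$V(u)=\{\partial u:\partial\in\Der(\Omega/k_0)\}.$$
This is a finite-dimensional $\Omega$-subspace of $\Omega(t)$. For any such subspace $V$, put
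$$\beta(V)=\dim_\Omega(V+tV)-\dim_\Omega V.$$
We will see that $\beta(V(u))\geq n$ for a generic sum of powers $u$, whereas a definition with $n-1$ quantifiers would force $\beta(V(u))\leq n-1$.

\begin{Lemma}\label{wronskian}
Let $u\in\Omega(t)$ have degree $e$, and suppose that it is a sum of $n$ $e$-th powers in $\Omega(t)$. Then $u=\sum_{i=1}^n(P_i/Q)^e$ for some $P_1,\ldots,P_n,Q\in\Omega[t]$ of degree at most $1$.
\end{Lemma}
\begin{proof}
Write $u=y_1^e+\cdots+y_q^e$ with $q\leq n$ minimal. As $\Omega$ is algebraically closed, minimality implies that the $y_i^e$ are linearly independent over $\Omega$. So their Wronskian $W$, with respect to $d/dt$, is nonzero.

Write $y_i=P_i/Q$, where $P_1,\ldots,P_q,Q$ have no common factor, and let $H\geq1$ be the maximum of their degrees. Let $S\subseteq\PP^1(\Omega)$ consist of $\infty$ and the zeros of $P_1\cdots P_qQ$. Then $|S|\leq(n+2)H$. For $x\in\PP^1(\Omega)$ put $\mu_x=\min_iv_x(y_i)$, where $v_x$ is the order at $x$. We have $H=\sum_x\max(0,-\mu_x)$.

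For $x\notin S$, clearly $v_x(W)\geq0$. For $x\in S$, choose $i$ with $v_x(y_i)=\mu_x$, and replace $y_i^e$ by $u$ in the Wronskian, which does not change it. Differentiation lowers $v_x$ by at most $1$, so
$$v_x(W)\geq\big(v_x(u)-e\mu_x\big)+e\sum_{i=1}^qv_x(y_i)-\binom q2 .$$
Sum over all $x$, using $\sum_xv_x(W)=0$ and $\sum_{x\in S}v_x(y_i)=0$. This gives
$$\sum_{x\in S}\big(v_x(u)-e\mu_x\big)\leq\binom n2(n+2)H\leq n^3H .$$
Every term on the left is nonnegative, and the terms with $\mu_x<0$ add up to at least $eH-\deg u$. So $(e-n^3)H\leq e$. Since $e>2n^3$, we get $H=1$. Finally take $P_i=0$ for $q<i\leq n$.
\end{proof}

\begin{Lemma}\label{lower}
Let $a_1,b_1,\ldots,a_n,b_n,c\in k$ be algebraically independent over a subfield $k_0$. Put $P_i=a_it+b_i$, $Q=t+c$ and $u=\sum_{i=1}^n(P_i/Q)^e$. Then $\beta(V(u))\geq n$.
\end{Lemma}
\begin{proof}
We first check that the map $(R_1,\ldots,R_n)\mapsto\sum_iP_i^{e-1}R_i$ is injective on tuples of polynomials of degree at most $3$. Let $c_i=-b_i/a_i$; these are distinct. We need the $4n$ polynomials $(t-c_i)^{e+2-\nu}$, $0\leq\nu\leq3$, to be linearly independent.

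A linear functional on polynomials of degree at most $e+2$ sends $(t-x)^{e+2}$ to a polynomial $p(x)$ of degree at most $e+2$, and every such $p$ arises in this way. The functional sends $(t-c_i)^{e+2-\nu}$ to a fixed nonzero multiple of $p^{(\nu)}(c_i)$. As $4n\leq e+3$, these $4n$ values can be prescribed arbitrarily by Hermite interpolation. This proves the independence.

Now for $\partial\in\Der(\Omega/k_0)$ we have
$$\partial u=e\,Q^{-e-1}\sum_{i=1}^nP_i^{e-1}R_i,\qquad R_i=Q\,\partial P_i-P_i\,\partial Q,$$
and each $R_i$ has degree at most $2$. Choosing $\partial$ to extend $\partial/\partial a_i$, we get $Q^{-e-1}P_i^{e-1}\,tQ\in V(u)$. So $tV(u)$ contains the $n$ elements $Q^{-e-1}P_i^{e-1}\,t^2Q$. As $t^2Q$ has degree $3$, the injectivity above shows that these are linearly independent modulo $V(u)$.
\end{proof}

We need the deformation theory of sections.

\begin{Fact}\label{sections}
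Let $X$ be a smooth projective integral variety of dimension $\rho+1$ over $k_0$, with a morphism $\pi:X\to\PP^1$. The sections of $\pi$ are parametrized by a scheme $M$ locally of finite type over $k_0$. For a section $\sigma$ defined over a field $F\supseteq k_0$, the sheaf $\mathcal{E}_\sigma=\sigma^*T_{X/\PP^1}$ is locally free of rank $\rho$ on $\PP^1_F$. The tangent space to $M$ at $\sigma$ is $H^0(\mathcal{E}_\sigma)$, and $M$ is smooth at $\sigma$ if $H^1(\mathcal{E}_\sigma)=0$.
\end{Fact}
\noindent
{\em Explanation.} The map $\pi$ is smooth along any section, and $\mathcal{E}_\sigma$ is the normal bundle of the section. So this is the standard description of the Hilbert scheme near a smooth subvariety. See \cite[Sections I.2 and II.1]{KollarBook}. \qed

\vspace{2mm}
A derivation $\partial$ of $F$ over $k_0$ gives a tangent vector to $M$ at $\sigma$, and so a global section of $\mathcal{E}_\sigma$. Viewed as a vector field along $\sigma$, this section sends a function $h$ on $X$, defined at the generic point of $\sigma$, to $\partial(h\circ\sigma)$.

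\begin{proof}[Proof of Theorem \ref{second}]
Let $D\subseteq k(t)$ be the set of sums of $n$ $e$-th powers. Obviously $\rk_{k(t)}(D)\leq n$. Suppose that $D$ is defined by $\exists z_1\ldots\exists z_{n-1}\,\theta(x,z)$. The parameters of $\theta$ lie in $k_0(t)$ for some finitely generated $k_0\subseteq k$.

Choose $u\in D$ as in Lemma \ref{lower}. It has degree $e$. By Lemma \ref{small} there is a tuple $z$ from $k(t)$ satisfying $\theta(u,z)$ such that
$$\rho:=\trdeg\big(k_0(t,u,z)/k_0(t)\big)\leq n-1 .$$
Let $X$ be a smooth projective model over $k_0$ of the field $k_0(t,u,z)$, on which $t$ and $u$ define morphisms $\pi,h:X\to\PP^1$. The inclusion $k_0(X)\subseteq k(t)$ defines a section $\sigma$ of $\pi$ over $k$, with $h\circ\sigma=u$. We use the notation of Fact \ref{sections}.

\vspace{2mm}
\noindent
{\em Claim 1.} $M$ is smooth at $\sigma$.

\vspace{2mm}
\noindent
In characteristic $0$, the natural map of K\"ahler differentials
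$$\Omega^1_{k_0(X)/k_0(t)}\otimes_{k_0(X)}k(t)\longrightarrow\Omega^1_{k(t)/k_0(t)}=\Omega^1_{k/k_0}\otimes_kk(t)$$
is injective. So no nonzero element of the left side is killed by all derivations of $k$ over $k_0$. This says that the global sections of $\mathcal{E}_\sigma$ coming from these derivations span its generic fibre. Hence $\mathcal{E}_\sigma$ is a sum of line bundles of nonnegative degree, and $H^1(\mathcal{E}_\sigma)=0$. This proves Claim 1.

\vspace{2mm}
Let $M_0$ be the irreducible component of $M$ through $\sigma$, with its reduced structure. By Claim 1, $M$ is smooth at the generic point of $M_0$. As $k$ is large, $M_0(k)$ is Zariski dense in $M_0$.

The degree of $h\circ\sigma_1$ is constant for $\sigma_1\in M_0$. So composition with $h$ gives a morphism from $M_0$ to the variety of rational functions of degree $e$. In the latter variety, let $Z$ be the closure of the set of functions $\sum_{i=1}^n(P_i/Q)^e$ with $P_i$ and $Q$ of degree at most $1$. Then $Z$ is irreducible, and $u$ is a generic point of $Z$ over $k_0$.

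\vspace{2mm}
\noindent
{\em Claim 2.} There is $\sigma'\in M_0(\Omega)$, generic over $k_0$, with $h\circ\sigma'=u$.

\vspace{2mm}
\noindent
The quantifier-free formula $\theta$ holds at the generic point of $X$, and so on a dense open subset of the generic fibre of $\pi$. Thus for all $k$-points $\sigma_1$ in a nonempty open subset of $M_0$, we have $h\circ\sigma_1\in D$. By Lemma \ref{wronskian}, $h\circ\sigma_1\in Z$ for these $\sigma_1$. By density, $M_0$ maps into $Z$. The image contains $u$, so the map $M_0\to Z$ is dominant. Since $\Omega$ has infinite transcendence degree over $k_0$, Claim 2 follows.

\vspace{2mm}
As $\sigma'$ is a generic point of $M_0$, and $M$ is smooth there, every tangent vector at $\sigma'$ comes from a derivation of $\Omega$ over $k_0$. Therefore
$$V(u)=dh\big(H^0(\mathcal{E}_{\sigma'})\big),$$
where $dh$ is an $\Omega(t)$-linear map from the generic fibre of $\mathcal{E}_{\sigma'}$ to $\Omega(t)$.

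Write $\mathcal{E}_{\sigma'}$ as a sum of $\rho$ line bundles on $\PP^1$. We obtain $w_1,\ldots,w_\rho\in\Omega(t)$ and integers $m_1,\ldots,m_\rho$ such that $V(u)$ is spanned by the elements $t^\nu w_j$ with $0\leq\nu\leq m_j$. Then $V(u)+tV(u)$ is spanned by $V(u)$ and at most $\rho$ further elements, of the form $t^{m_j+1}w_j$. Hence $\beta(V(u))\leq\rho\leq n-1$, contradicting Lemma \ref{lower}.
\end{proof}

\end{document}
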